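# Strong approximation of time-inhomogeneous geodesic random walks at the Komlós–Major–Tusnády rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwada proved, under a curvature condition, that geodesic random walks for a time-dependent metric converge in law to the associated diffusion. We determine the rate. Up to the exit from any compact set, a walk with steps of size $\alpha$ can be coupled with the diffusion within uniform distance $O(\alpha\log(1/\alpha))$, with exponential tails. For bounded steps this order is optimal. No curvature bound is needed, and convergence in law holds exactly when the diffusion does not explode. The steps may depend on the whole past and need neither a density nor any symmetry. As an application, we obtain the Komlós–Major–Tusnády inequality for martingales with constant conditional covariance.

## 1. Introduction

Geodesic random walks are the simplest intrinsic approximation of a diffusion on a manifold. They are used both to simulate it and to transfer discrete constructions to it. For either purpose one would like to know how far the path of the walk is from a path of the diffusion.

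Let $M$ be a connected $m$-dimensional manifold with complete metrics $g(t)$ and vector fields $Z(t)$, both smooth on $[T_1,T_2]\times M$. Let $X$ be the diffusion generated by $\mathscr L_t=\Delta_{g(t)}/2+Z(t)$ and started at $x_0$. Kuwada [Ku] considered the continuously interpolated walk $X^\alpha$ with time step $\alpha^2$ whose random increments are uniform on $g(t)$-balls of radius $\sqrt{m+2}\,\alpha$. His main theorem [Ku, Theorem 3.1] states that $X^\alpha$ converges in law to $X$ provided that
$$2(\nabla Z(t))^\flat+\partial_tg(t)\le \mathrm{Ric}_{g(t)}+b(d_{g(t)}(o,\cdot))\,g(t),\tag{1.1}$$
where $o\in M$ is fixed and $b$ satisfies a growth condition. It gives no rate.

For this walk on a closed manifold, our result reads as follows. The general statements are Theorems 3.1 and 4.1.

**Theorem 1.1.** *Let $M$ be closed. There is $C>0$ such that, for every $\alpha\in(0,1/2]$, the processes $X^\alpha$ and $X$ have a coupling with*
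$$\mathbb P\Big[\sup_{T_1\le t\le T_2}d_{g(t)}(X^\alpha(t),X(t))>C\alpha\big(\log(1/\alpha)+a\big)\Big]\le e^{-a}\qquad\text{for all }a\ge0 .$$
*For the uniform metric on paths, the Prokhorov distance and each Wasserstein distance $W_p$, $1\le p<\infty$, between their laws are of exact order $\alpha\log(1/\alpha)$.*

On a general manifold, (1.1) can be replaced by a necessary and sufficient condition.

**Theorem 1.2.** *$X^\alpha$ converges in law in $\mathscr C=C([T_1,T_2]\to M)$ as $\alpha\to0$ if and only if $X$ does not explode in $[T_1,T_2]$. In that case the limit is $X$. Moreover, for each $\varepsilon>0$ there is $C$ such that, for all small $\alpha$, some coupling satisfies*
$$\mathbb P\Big[\sup_t d_{g(t)}(X^\alpha(t),X(t))>C\alpha\log(1/\alpha)\Big]\le\varepsilon .$$

Theorem 1.2 and the upper bounds in Theorem 1.1 hold for every walk whose steps have the right conditional mean and covariance and a conditional exponential moment (Assumption 1). In flat space this gives the following.

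**Theorem 1.3.** *Let $(\xi_k,\mathscr F_k)$ be martingale differences in $\mathbb R^m$ with $\mathbb E[\xi_k\otimes\xi_k|\mathscr F_{k-1}]=I$ and $\mathbb E[e^{|\xi_k|/A}|\mathscr F_{k-1}]\le A$. There is $C=C(m,A)$ such that, for every $n\ge2$, the sums $S_k=\xi_1+\dots+\xi_k$ can be coupled with a standard Brownian motion $B$ so that*
$$\mathbb P\Big[\max_{k\le n}|S_k-B(k)|>C(\log n+a)\Big]\le e^{-a}\qquad\text{for all }a\ge0 .$$

Our constants are not explicit, and our couplings are not adapted. The rate requires regularity of $Z$ in time, whereas [Ku] assumes only continuity. Remark 3.3 covers that case without a rate.

The paper is organized as follows. The rest of this section compares our argument with earlier ones. Section 2 collects properties of the diffusion. Section 3 states and proves the main theorem. Section 4 shows that the rate is optimal, and Section 5 treats martingales.

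### 1.1. Existing arguments on strong approximation

For a fixed metric, convergence in law goes back to Jørgensen [J]. The closest quantitative results that we know are these.

- Cheng, Zhang and Sra [CZS] treat a fixed metric and bounded non-Gaussian noise depending smoothly on the position. They obtain the order $\alpha^{1/3}$, up to logarithms, in $W_1$ at a single time.
- Konakov, Kucher and Mammen [KKM] couple whole paths of a Markov chain and a diffusion in $\mathbb R^m$, by making them coincide on a coarse grid. They allow much rougher coefficients than we do. Their innovations have smooth densities, and their bound is not better than $\alpha^{1/3}$.
- Zhan and Sugiyama [ZS] obtain the order $\alpha$ at grid times for a fixed metric and Gaussian steps. Such steps can be taken from the driving Brownian motion. We do not improve their bound in that case.

For independent summands, the logarithmic bound is the theorem of Komlós, Major and Tusnády [KMT], extended to vectors by Einmahl [E] and Zaitsev [Z]. For real martingales, Skorokhod embedding gives $n^{1/4}$ up to logarithms [St]. We know of no earlier logarithmic bound in the generality of Theorem 1.3.

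One cannot simply develop a Euclidean coupling onto $M$, since the development map is not continuous in the uniform norm. We use Lindeberg's replacement instead, with the remaining time supplying the smoothing, as in Bolthausen's martingale estimates [B]. Each replacement is realized as a coupling of whole paths.

Heuristically, replacing one step by diffusion changes the logarithmic gradient of the density, a time $\tau$ later, by $\alpha^3/\tau^2$. Coupling the *time-reversed* processes then moves the path at that time by only $\alpha^3/\tau$. The sum of these displacements over all steps is of order $\alpha\log(1/\alpha)$.

The use of time reversal is related to the martingale embeddings of Eldan, Mikulincer and Zhai [EMZ]. The decay $1/\tau$ at a single time under moment matching appears in Chen and Niles-Weed [CN]. A backward coupling of martingale increments is also used by Su and Sun [SS], for the terminal sum.

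## 2. Properties of the diffusion on a closed manifold

In this section $M$ is closed. Extend $g$ and $Z$ smoothly to all $t\in\mathbb R$; only times in $[T_1-1,T_2+1]$ will matter. Embed $M$ in a Euclidean space. The Euclidean distance $|x-y|$ is uniformly comparable with $d_{g(t)}(x,y)$. The letters $C,c$ denote positive constants that may change from line to line.

Let $q(s,x;t,y)$ be the transition density of the diffusion with respect to $\mathrm{vol}_{g(t)}$. It is smooth and positive for $s<t$, and solves the backward equation in $(s,x)$ and the forward equation in $(t,y)$; see [F]. Put $\tau=t-s$ and $\phi=d_{g(t)}(x,y)^2/2$. The first lemma is a form of the Minakshisundaram–Pleijel expansion.

**Lemma 2.1.** *There is $r_0>0$, smaller than all the injectivity radii, such that for $\tau\le r_0$ and $d_{g(t)}(x,y)\le r_0$,*
$$\log q=-\frac m2\log\tau-\frac{\phi}{\tau}+b,\tag{2.1}$$
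*where $b$ and each of its derivatives in $(s,x,y)$ are bounded. In this region the $g(t)$-Hessian of $\log q$ in $y$ is nonpositive.*

*Proof.* Fix $(t,y)$. Let $z$ be $g(t)$-normal coordinates of $x$ around $y$, with $|z|<4r$ and $4r$ below the injectivity radii. Write $\mathscr L_{t-\tau}=\frac12a^{ij}(\tau,z)\partial_{ij}+\beta^i(\tau,z)\partial_i$ and $G=(2\pi\tau)^{-m/2}e^{-|z|^2/2\tau}$. The Gauss lemma gives $a^{ij}(0,z)z_j=z_i$. Hence
$$G^{-1}(\partial_\tau-\mathscr L_{t-\tau})(Gu)=\partial_\tau u+\tau^{-1}(z\cdot\nabla+w)u+\mathscr Au .$$
Here $\mathscr A$ is a second-order operator in $z$ with coefficients smooth up to $\tau=0$, and
$$w(z)=\tfrac12(\operatorname{tr}a(0,z)-m)+\beta(0,z)\cdot z-\tfrac12\partial_\tau a^{ij}(0,z)z_iz_j$$
vanishes at $0$.

For $u^N=\sum_{i\le N}\tau^iu_i$, the coefficient of $\tau^{i-1}$ vanishes when $(i+z\cdot\nabla+w)u_i=f_i$, where $f_0=0$ and $f_i$ is determined by $u_0,\dots,u_{i-1}$. The solutions
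$$u_0(z)=\exp\Big(-\int_0^1w(\theta z)\frac{d\theta}\theta\Big),\qquad u_i(z)=u_0(z)\int_0^1\theta^{i-1}\frac{f_i}{u_0}(\theta z)\,d\theta$$
are smooth in $(x,t,y)$.

Let $H=\chi Gu^N$, where $\chi\ge0$ is a cutoff equal to $1$ on $|z|\le3r$. For small $\tau$,
$$|(\partial_\tau-\mathscr L_{t-\tau})H|\le C_N(\tau^NH+e^{-4r^2/\tau}).$$
So, for a large constant $C'$ and small $\tau$, the functions $(1\pm C'\tau^{N+1})H\pm C'e^{-4r^2/\tau}$ are a supersolution and a subsolution on $M$. Both tend to $\delta_y$ as $\tau\to0$, so $q$ lies between them. Consequently
$$|q/G-u^N|\le C_N\tau^{N+1}\qquad(|z|\le2r,\ \tau\le1),\tag{2.2}$$
where the values of $\tau$ away from $0$ are covered by compactness. In particular $c\le q/G\le C$ there.

On parabolic cylinders of radius $c\tau$ and duration $c\tau^2$, the function $G$ varies by a bounded factor. Apply interior estimates first in $(s,x)$ and then in $(t,y)$. They give $|D^k(q/G)|\le C_k\tau^{-2k}$ for $|z|\le3r/2$, where $D$ denotes derivatives in $(s,x,y)$.

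Now apply the interpolation inequality $\|D^kf\|_\infty\le C(\varepsilon^{-k}\|f\|_\infty+\varepsilon\|D^{k+1}f\|_\infty)$ to $f=q/G-u^N$ on cubes of side $\varepsilon=c\tau^{2k+2}$, with $N=2k(k+1)$. By (2.2), $D^k(q/G)$ is bounded for $|z|\le r$. This proves (2.1). The last assertion follows on decreasing $r_0$, since $\mathrm{Hess}_y\phi\ge g(t)/2$ near the diagonal. ∎

We will use the following form of time reversal [HP]. Suppose that an $\mathscr L_t$-diffusion has a smooth positive density $p(t,\cdot)$ with respect to $\mathrm{vol}_{g(t)}$ on a closed time interval. Run backward over that interval, it is the diffusion generated by
$$\tfrac12\Delta_{g(t)}-Z(t)+\nabla\log p(t,\cdot).\tag{2.3}$$

The next lemma is the local version of coupling by parallel transport; compare [Ke] and [Ku, Section 5].

**Lemma 2.2.** *Let $g_r$ be the family $g$, run forward or backward, and let $U,U'$ be smooth time-dependent vector fields. The diffusions generated by $\Delta_{g_r}/2+U$ and $\Delta_{g_r}/2+U'$ can be coupled, from any initial pair, so that their $g_r$-distance $D$ satisfies*
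$$\frac d{dr}D^2\le CD^2+2D\big(\langle U',\dot\gamma(D)\rangle-\langle U,\dot\gamma(0)\rangle\big)$$
*until $D$ reaches $r_0$. Here $\gamma$ is the unit-speed minimal geodesic from the first particle to the second, and $C$ depends only on $g$.*

*Proof.* Near the diagonal, use the smooth generator
$$f\mapsto\tfrac12\sum_i\mathrm{Hess}f\big((e_i,e_i'),(e_i,e_i')\big)+(U,U')f,$$
where $(e_i)$ is an orthonormal basis and $e_i'$ is the parallel transport of $e_i$ along $\gamma$. Once $D\ge r_0$, let the particles move independently.

By the first variation formula, $(e_i,e_i')D^2=0$, so $D^2$ has no martingale part. The second variation along a parallel field bounds each Hessian term by $CD^2$. Also $|\partial_rd_{g_r}^2|\le Cd_{g_r}^2$. Itô's formula gives the claim. ∎

**Lemma 2.3.** *Let $2\ell\le r_0$, and let $Y$ be the diffusion bridge from $(s,x)$ to $(s+2\ell,y)$. Put $R(\tau)=(\ell+d_{g(s+\tau)}(x,Y(s+\tau))^2)^{1/2}$. There is a random variable $\zeta\ge0$ with $\mathbb Ee^{\zeta^2/4}\le3$ such that, if $Y$ stays within distance $r_0$ of $x$,*
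$$R(\tau)\le\frac\tau{2\ell}R(2\ell)+C\sqrt\ell\,(1+\zeta)\qquad(\ell\le\tau\le2\ell).$$

*Proof.* In the time $r=2\ell-\tau$, the bridge has generator (2.3) with $p=q(s,x;\cdot,\cdot)$. Stop it when its distance from $x$ exceeds $r_0$.

We have $R^2=\ell+2\phi$ and $|\nabla\phi|^2=R^2-\ell$. Thus $|\nabla R|\le1$, $|\partial_tR|\le C$ and $\Delta R\le C/\sqrt\ell$. By (2.1), $\langle\nabla\log q,\nabla R\rangle\le-R/\tau+C/\sqrt\ell$. Hence
$$d(R/\tau)\le d\mathcal M+C\ell^{-3/2}dr,$$
where $\mathcal M$ is a continuous martingale with quadratic variation at most $1/\ell$. Take $\zeta=\sqrt\ell\sup|\mathcal M|$, which satisfies $\mathbb P[\zeta>a]\le2e^{-a^2/2}$. ∎

Finally we record a weak isoperimetric inequality. Give $\mathscr C$ the distance $\|w-w'\|=\sup_t|w(t)-w'(t)|$. Let $\Gamma^r$ be the closed $r$-neighborhood of $\Gamma\subset\mathscr C$, and let $Q$ be the law of $X$.

**Lemma 2.4.** *For closed $\Gamma$ and $0<r\le1$,*
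$$Q(\Gamma^r)\ge Q(\Gamma)+cr^4\big(Q(\Gamma)(1-Q(\Gamma))\big)^2.$$

*Proof.* By a partition of unity, $\mathscr L_t=\frac12\sum V_i^2+V_0$ for finitely many smooth time-dependent vector fields. So $X$ solves an Itô equation with bounded Lipschitz coefficients in the ambient space, driven by a Brownian motion $B$.

Let $X'$ be the solution driven by $\sqrt{1-\varepsilon^2}B+\varepsilon B'$, with $B'$ an independent copy. The Burkholder and Gronwall inequalities give $\mathbb E\|X-X'\|^4\le C\varepsilon^4$. Put $v=Q(\Gamma)(1-Q(\Gamma))$. The Wiener chaos expansion of $1_\Gamma(X)$ gives
$$\mathbb P[X\in\Gamma,\ X'\notin\Gamma]\ge(1-\sqrt{1-\varepsilon^2})\,v\ge\varepsilon^2v/2.$$
Therefore $Q(\Gamma^r\setminus\Gamma)\ge\varepsilon^2v/2-C\varepsilon^4r^{-4}$. We may assume $C\ge1$ and take $\varepsilon^2=r^4v/(4C)$. ∎

## 3. Strong approximation by geodesic random walks

Let $M$ be general again, and put $t_k=T_1+k\alpha^2$. Set $X^\alpha(T_1)=x_0$ and
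$$X^\alpha(t)=\exp^{(t_k)}_{X^\alpha(t_k)}\Big(\frac{t-t_k}{\alpha^2}\big(\alpha v_{k+1}+\alpha^2Z(t_k)\big)\Big),\qquad t_k\le t\le t_{k+1}.$$
Here $v_{k+1}$ is a random tangent vector at $X^\alpha(t_k)$, whose law may depend on $\alpha$. Let $\mathscr F_k=\sigma(v_1,\dots,v_k)$. This is also the $\sigma$-field generated by the path up to $t_k$.

**Assumption 1.** For every compact subset of $M$ there is a constant $A$ such that, for all $\alpha$ and $k$, whenever $X^\alpha(t_k)$ lies in that subset,
$$|\mathbb E[v_{k+1}|\mathscr F_k]|\le A\alpha^2,\qquad|\mathbb E[v_{k+1}\otimes v_{k+1}|\mathscr F_k]-g(t_k)^{-1}|\le A\alpha,\qquad\mathbb E[e^{|v_{k+1}|/A}|\mathscr F_k]\le A.\tag{3.1}$$
The norms are those of $g(t_k)$.

The walk of [Ku] satisfies this assumption. We call its steps *uniform steps*. The assumption also holds if the uniform law on the ball is replaced by any centered, exponentially integrable law with the same covariance, for any measurable choice of frames.

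**Theorem 3.1.** *Suppose Assumption 1. Let $M_0\ni x_0$ be compact and let $\sigma=T_2\wedge\inf\{t:X(t)\notin M_0\}$. There is $c>0$ such that, for each $\alpha\in(0,1/2]$, some coupling of $X^\alpha$ and $X$ satisfies*
$$\mathbb E\exp(c\mathscr D/\alpha)\le1/\alpha,\qquad\mathscr D:=1\wedge\sup_{T_1\le t\le\sigma}d_{g(t)}(X^\alpha(t),X(t)).$$
*The constant $c$ depends on the walk only through the constant $A$ of a compact neighborhood of $M_0$.*

The upper bounds in Theorem 1.1 follow from the case $M_0=M$ and Markov's inequality. The main work is the following proposition, in which the coupling may depend on the level $\lambda$.

**Proposition 3.2.** *Let $M$ be closed and suppose Assumption 1. There is $C$ such that, for small $\alpha$ and every $\lambda\ge\log(1/\alpha)$, some coupling satisfies $\mathbb P[\|X^\alpha-X\|>C\alpha\lambda]\le e^{-\lambda}$.*

We first deduce the theorems from it.

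*Proof of Theorem 3.1.* Since $\mathscr D\le1$, it suffices to treat small $\alpha$.

*The closed case.* Let $P$ be the law of $X^\alpha$. We claim that, for closed $\Gamma\subset\mathscr C$ and $0<u<1$,
$$P(\Gamma)\ge u\ \Longrightarrow\ Q(\Gamma^{r(u)})\ge u,\qquad r(u):=C_0\alpha\log\frac1{\alpha u(1-u)}.\tag{3.2}$$
Define $\lambda$ by $e^{-\lambda}=c_1\alpha^4(u(1-u))^2$, with $c_1$ small. By Proposition 3.2, the set $\Gamma_1=\Gamma^{C\alpha\lambda}$ satisfies $Q(\Gamma_1)\ge u-e^{-\lambda}\ge u/2$. If $Q(\Gamma_1)<u$, then $Q(\Gamma_1)(1-Q(\Gamma_1))\ge u(1-u)/2$, and Lemma 2.4 gives $Q(\Gamma_1^\alpha)\ge Q(\Gamma_1)+e^{-\lambda}\ge u$. This proves (3.2).

Consider the bounded continuous cost $\kappa(w,w')=\exp(\|w-w'\|/(2C_0\alpha))$. Let $f,f'$ be bounded and continuous with $f(w)-f'(w')\le\kappa(w,w')$. Put $F(u)=\max\{a:P(f\ge a)\ge u\}$, and define $F'$ in the same way from $f'$ and $Q$. Applying (3.2) to $\Gamma=\{f\ge F(u)\}$ gives
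$$F(u)-F'(u)\le(\alpha u(1-u))^{-1/2}.$$
Integration over $u$ yields $\int f\,dP-\int f'\,dQ\le\pi\alpha^{-1/2}$. By Kantorovich duality [V, Theorem 5.10], the supremum of the left side is the minimal expected cost of a coupling. So some coupling satisfies
$$\mathbb E\exp\big(\|X^\alpha-X\|/(2C_0\alpha)\big)\le\pi\alpha^{-1/2}.\tag{3.3}$$

*Localization.* Let $M_1$ be a compact neighborhood of $M_0$. Double a compact smooth domain containing $M_1$ in its interior. This gives a closed manifold $\hat M$, on which we choose $\hat g,\hat Z$ agreeing with $g,Z$ near $M_1$. Take $r\in(0,1)$ so small that, for all the metrics, the $r$-neighborhood of $M_0$ lies in $M_1$ and the $2r$-neighborhood of $M_1$ lies in the region of agreement.

Let $\hat X$ be the diffusion on $\hat M$, equal to $X$ until it leaves $M_1$. Let $\hat X^\alpha$ use the same $v_{k+1}$ as $X^\alpha$ as long as all grid positions so far lie in $M_1$ and all earlier steps satisfy $\alpha|v|\le r$. Afterwards it uses independent uniform steps. Then $\hat X^\alpha$ satisfies Assumption 1 on $\hat M$. The event $\Omega_1$ that a shared step has $\alpha|v|>r$ has probability at most $C\alpha^{-2}e^{-r/(A\alpha)}$.

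Glue these two couplings with the coupling (3.3) on $\hat M$, and put $\hat{\mathscr D}=\sup_td_{\hat g(t)}(\hat X^\alpha(t),\hat X(t))$. If $\Omega_1$ fails and $\hat{\mathscr D}<r$, then $\hat X^\alpha$ stays in $M_1$ up to time $\sigma$. The two walks therefore agree until then, and $\mathscr D\le\hat{\mathscr D}$. Hence $\mathscr D\le\hat{\mathscr D}/r$ outside $\Omega_1$. For small $c$,
$$\mathbb Ee^{c\mathscr D/\alpha}\le\pi\alpha^{-1/2}+e^{c/\alpha}\,\mathbb P[\Omega_1]\le1/\alpha.\qquad∎$$

*Proof of Theorem 1.2, under Assumption 1.* If $X$ does not explode, choose $M_0$ containing its path with probability at least $1-\varepsilon/2$ and apply Theorem 3.1. This gives the stated estimate, and hence convergence in law.

Conversely, suppose that $X^\alpha$ converges in law along a sequence $\alpha\to0$. By tightness, some compact set contains its path with probability at least $1-\varepsilon$. Let $M_0$ be a compact neighborhood of that set. By Theorem 3.1, $X$ leaves $M_0$ with probability at most $\varepsilon$. So $X$ does not explode. ∎

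**Remark 3.3.** If $Z$ is only continuous in time, no general rate can hold, because the walk replaces $\int Z\,dt$ by a Riemann sum. The equivalence in Theorem 1.2 remains true by the classical argument [SV, Chapter 11]. On $\hat M$, Lemma 3.4 below uses only the boundedness of $Z$ and gives tightness. By Taylor's formula, every limit solves the well-posed martingale problem for $\mathscr L_t$. Skorokhod representation then gives couplings with $\hat{\mathscr D}\to0$ in probability, and the localization above applies to them.

For the rest of this section, $M$ is closed and the conventions of Section 2 apply. Constants may depend on $A$.

### 3.1. A uniform bound for oscillations

Call a process $Y$ *admissible* if, on each prescribed interval $[t_k,t_{k+1}]$, it is constant, or runs as the diffusion, or makes a geodesic step satisfying (3.1) with $2A$ in place of $A$. Write $\omega(I)=\sup_{s,t\in I}|Y(s)-Y(t)|$. A *grid interval* is an interval with endpoints in $T_1+\alpha^2\mathbb Z$.

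**Lemma 3.4.** *Let $Y$ be admissible.*

*(i) Let $I$ be a grid interval and $1\le u\le|I|/\alpha^2$. Given the path before $I$, the probability that $\omega(I)>C\sqrt{u|I|}$ is at most $Ce^{-u}$.*

*(ii) Let $\lambda\ge1$, and let $I_1,\dots,I_p$ be nonoverlapping grid intervals of length at least $\alpha^2\lambda$. Outside an event of probability $Cpe^{-\lambda}$,*
$$\sum_i\omega(I_i)^2/|I_i|\le C(\lambda+p).$$

*Proof.* By Taylor's or Itô's formula, each increment $Y(t_{k+1})-Y(t_k)$ has conditional mean $O(\alpha^2)$. Also $\exp(c\,\omega([t_k,t_{k+1}])/\alpha)$ has bounded conditional mean. So each coordinate of the centered increment has conditional Laplace transform at most $e^{C\beta^2\alpha^2}$ for $|\beta|\le c/\alpha$.

Doob's inequality with $\beta=c\sqrt{u/|I|}$ gives the required bound for the martingale part at grid times. The drift contributes $O(|I|)$. Put $k=|I|/\alpha^2$. The probability that a single step in $I$ oscillates by more than $C\sqrt{u|I|}$ is at most $Cke^{-2\sqrt{uk}}\le Ce^{-u}$. This proves (i).

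With $C$ as in (i), put $\eta_i=\lambda\wedge\big(\omega(I_i)^2/(C^2|I_i|)\big)$. Then $e^{\eta_i/2}$ has bounded mean given the path before $I_i$. Markov's inequality gives $\sum\eta_i\le C'(\lambda+p)$ outside an event of probability $e^{-\lambda}$. By (i), some truncation is active with probability at most $Cpe^{-\lambda}$. ∎

We now fix the scales. Let $K$ be a large constant, chosen below. Constants $C$ will not depend on $K$, while constants $C_K$ may. Assume that $\alpha$ is small in terms of $K$ and that
$$\log(1/\alpha)\le\lambda\le1/(10K\alpha).$$
Choose $\ell\in\alpha^2\mathbb N$ and $h=2^J\ell$ with
$$K\alpha^2\lambda\le\ell\le2K\alpha^2\lambda,\qquad\frac1{2K\lambda}<h\le\frac1{K\lambda}.$$
Then $h\ge25\ell$ and $J\le C\lambda$. Moreover,
$$\ell\le\tau\le h\ \text{ and }\ \rho\le C\sqrt{\lambda\tau}\quad\Longrightarrow\quad\rho\le CK^{-1/2}\ \text{ and }\ \alpha\rho/\tau\le CK^{-1/2}.\tag{3.4}$$

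Call an event *rare* if its probability is at most $\alpha^{-C}e^{-\lambda}$. A union of $\alpha^{-C}$ rare events is rare. By Lemma 3.4(i), outside a rare event an admissible process satisfies
$$\omega(I)\le C\sqrt{\lambda|I|}\qquad\text{for all intervals with }|I|\ge\ell.\tag{3.5}$$

### 3.2. Replacement of one step

Fix a grid time $s$, a point $x$, and a law $\mu$ on $T_xM$ satisfying the bounds (3.1). Let $Y$ start at $(s,x)$, make one step with $v\sim\mu$, and then run as the diffusion. Let $Y'$ be the diffusion from $(s,x)$. Denote their densities at time $s+\tau$ by $p_\tau$ and $q_\tau$.

Choose $r_1>0$ so that a step with $\alpha|v|\le r_1$ stays within distance $r_0/2$ of $x$ for all the metrics.

**Lemma 3.5.** *Suppose that $\mu$ is supported in $\{\alpha|v|\le r_1\}$ and satisfies (3.1) with $2A$ in place of $A$. There is $c_0>0$ such that, if $\rho:=\sqrt\tau+|x-y|\le c_0$ and $\alpha\rho/\tau\le c_0$, then*
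$$\Big|\frac{p_\tau}{q_\tau}(y)-1\Big|\le C\frac{\alpha^3\rho^3}{\tau^3}\le\frac12,\qquad\Big|\nabla\frac{p_\tau}{q_\tau}(y)\Big|\le C\frac{\alpha^3\rho^2}{\tau^3}.$$

*Proof.* Put $t=s+\tau$, $\Lambda=\rho/\tau\ge1$ and $V=1+|v|$. The hypotheses imply $\alpha\le\rho$ and $\tau\ge2\alpha^2$. For $0\le\eta\le\alpha$, let $x_\eta=\exp_x^{(s)}(\eta v+\eta^2Z(s))$ and
$$F(\eta)=\log q(s+\eta^2,x_\eta;t,y)-\log q(s,x;t,y).$$
Then $p_\tau/q_\tau=\int e^{F(\alpha)}d\mu$.

We have $|x_\eta-y|\le CV\rho$, and $\phi$ vanishes to second order on the diagonal. So (2.1) gives, at $(s+\eta^2,x_\eta;t,y)$, for $i+l\ge1$ and $j\in\{0,1\}$,
$$|\partial_s^l\nabla_x^i\nabla_y^j\log q|\le CV^2\rho^{2-i-j}\tau^{-1-l}\le CV^2\Lambda^{i+2l}\rho^{-j}.\tag{3.6}$$
The last inequality uses $\tau\le\rho^2$. Since $\eta\Lambda\le1$, the chain rule yields
$$|\nabla_y^jF^{(k)}|\le CV^5\Lambda^k\rho^{-j}\quad(1\le k\le3),\qquad|\nabla_yF|\le CV^5/\rho .$$
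By (2.1) and the triangle inequality,
$$F\le C+\big(\phi(x,y)-\phi(x_\eta,y)\big)/\tau\le C+C\alpha\Lambda V.$$
Thus $e^F\le Ce^{|v|/(4A)}$ if $c_0$ is small, and
$$\int|\nabla_y^j(e^F)'''|\,d\mu\le C\Lambda^3\rho^{-j}.$$

At $\eta=0$, the backward equation gives
$$(e^F)'=\frac{\langle\nabla_xq,v\rangle}q,\qquad(e^F)''=\frac{\mathrm{Hess}_xq(v,v)-\Delta_xq}q .$$
By (3.1) and (3.6), the $\nabla_y^j$-derivatives of their $\mu$-means are $O(\alpha^2\Lambda\rho^{-j})$ and $O(\alpha\Lambda^2\rho^{-j})$, respectively. Taylor's formula now gives $|\nabla_y^j(p_\tau/q_\tau-1)|\le C\alpha^3\Lambda^3\rho^{-j}$. Decrease $c_0$ to obtain the bound $1/2$. ∎

**Proposition 3.6.** *Put $\rho(u)=\sqrt u+|Y(s+u)-x|$. If $K$ is large, $Y$ and $Y'$ can be coupled so that, outside a rare event, for all $\tau\ge\ell$,*
$$|Y(s+\tau)-Y'(s+\tau)|\le C\alpha^3\Big(\frac{\rho(h)^2}{h^2}+\int_{\tau\wedge h}^h\frac{\rho(u)^2}{u^3}du\Big).\tag{3.7}$$
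*The constants are uniform in $s$, $x$ and $\mu$.*

*Proof.* The event $\alpha|v|>r_1$ has probability at most $Ae^{-r_1/(A\alpha)}$, so it is rare for large $K$. Conditioning $\mu$ on its complement preserves (3.1) with $2A$ in place of $A$. We may therefore assume the hypothesis of Lemma 3.5. We couple the positions at time $s+h$ first, and then go backward and forward from there.

*Step 1: time $s+h$.* Use coordinates $y=\exp_x^{(s+h)}(\sqrt h\,z)$ on $|z|\le R:=C_1\sqrt\lambda$. Let $\nu$ be the standard Gaussian measure on $\mathbb R^m$. Choose $C_1$ so that $\{|z|\le R/2\}$ has rare complement under $\nu$ and under the laws of $Y(s+h)$ and $Y'(s+h)$.

By (3.4), Lemmas 2.1 and 3.5 apply on $|z|\le R$. There, $Y'(s+h)$ and $Y(s+h)$ have $\nu$-densities $a$ and $a(1+w)$, where
$$c\le a\le C,\qquad|\nabla a|\le C\sqrt h\le C/R,\qquad|w|\le C\delta(1+|z|)^3,\qquad|\nabla w|\le C\delta(1+|z|)^2 .$$
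Here $\delta=\alpha^3h^{-3/2}$, so that $\delta R^3\le CK^{-3/2}$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $|z|\le R/2$ and supported in $|z|<R$, with $|\nabla\chi|\le C/R$. Put
$$f=\chi a+1-\chi,\qquad\psi=\chi aw-\int\chi aw\,d\nu .$$
For large $K$ we have $f+\theta\psi\ge c$ for $0\le\theta\le1$. The measures $f\nu$ and $(f+\psi)\nu$ have equal mass. They are within $\alpha^{-C}e^{-\lambda}$ in total variation of the laws of $Y'(s+h)$ and $Y(s+h)$, because $\int\chi aw\,d\nu$ is the difference of the means of $\chi$ under those laws.

Let $(O_r)$ be the Ornstein–Uhlenbeck semigroup and put
$$\Xi=\nabla\int_0^\infty O_r\psi\,dr=\int_0^\infty e^{-r}O_r\nabla\psi\,dr .$$
Then $\operatorname{div}(\Xi\nu)=-\psi\nu$. Since $\nabla\psi$ is smooth, supported in $|z|<R$ and bounded by $C\delta(1+|z|)^2$, Mehler's formula shows that $\Xi$ is Lipschitz and
$$|\Xi|\le C\delta\min\{(1+|z|)^2,R^2\}.$$

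As in Moser's argument [Mo], the continuity equation shows that the flow of $\Xi/(f+\theta\psi)$, $0\le\theta\le1$, carries $f\nu$ to $(f+\psi)\nu$. Its trajectories have length at most $1$. Hence they have length at most $C\delta(1+|z|)^2$, where $z$ is the endpoint. Normalize this transport and glue it with maximal couplings. Outside a rare event we obtain
$$|Y(s+h)-Y'(s+h)|\le C\alpha^3\rho(h)^2/h^2.\tag{3.8}$$

*Step 2: backward to time $s+\ell$.* The reversed processes have generators (2.3), with drifts $U=-Z+\nabla\log p_\tau$ and $U'=-Z+\nabla\log q_\tau$. Couple them by Lemma 2.2, starting from the pair constructed in Step 1.

Outside a rare event, both satisfy (3.5). By (3.4), they then stay within $r_0/4$ of $x$, and Lemma 3.5 applies at $Y(s+\tau)$ for $\ell\le\tau\le h$. The geodesic joining them lies in the region where $\log q_\tau$ is concave. Hence
$$\langle U',\dot\gamma(D)\rangle-\langle U,\dot\gamma(0)\rangle\le CD+\Big|\nabla\log\frac{p_\tau}{q_\tau}\Big|(Y(s+\tau))\le CD+C\frac{\alpha^3\rho(\tau)^2}{\tau^3}.$$
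Gronwall's inequality and (3.8) give (3.7) for $\ell\le\tau\le h$.

*Step 3: the remaining times.* On $[s,s+\ell]$, sample each process from its conditional law given its position at $s+\ell$. After $s+h$, use Lemma 2.2 with $U=U'=Z$. By the Markov property, both marginals are correct.

On the event of Step 2, the distance at $s+h$ is at most $C\alpha^3\lambda/h\le C\alpha$. It then grows by at most a constant factor, and in particular never reaches $r_0$. This proves (3.7) for $\tau\ge h$. ∎

### 3.3. Summation of the replacements

*Proof of Proposition 3.2.* Put $s_j=T_1+j\ell$. Let $N$ be the least integer with $s_N\ge T_2$, and define $n$ by $t_n=s_N$. Continue the walk up to $t_n$ with uniform steps. The *$k$-th hybrid* is constant before $T_1$, follows the walk up to $t_k$, and then runs as the diffusion. For $s_j\le t_k<s_{j+1}$, put $t_k^*=s_{j+2}$. Thus $\ell<t_k^*-t_k\le2\ell$.

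*Construction.* We construct versions $Y^n,Y^{n-1},\dots,Y^0$ of the hybrids, in this order. Given their common path up to $t_k$, the $(k+1)$-th and $k$-th hybrids continue as $Y$ and $Y'$ in Proposition 3.6. The coupling there can be chosen as a universally measurable function of this path, by the Jankov–von Neumann theorem [Kc, Theorem 18.1].

Sample $Y^k$ from its conditional law given $Y^{k+1}$ under this coupling. Then erase $Y^k$ on $(t_k,t_k^*)$ and insert a fresh diffusion bridge. This does not change its law.

From now on write $Y=Y^n$, and let $\omega$ denote the oscillation of $Y$. We have $Y^k=Y$ up to time $t_k$. On $[T_1,T_2]$, the pair $(Y,Y^0)$ is a coupling of $X^\alpha$ and $X$.

Let $\hat Y^j$ be the hybrid $Y^k$ with $t_k=s_j$, and put $\hat Y^j=Y$ for $j>N$. For $j<N$, let $\zeta_j$ be the variable of Lemma 2.3 for the bridge inserted in $\hat Y^j$ on $[s_j,s_{j+2}]$. Since the bridges are fresh, $\mathbb E\exp(\sum_j\zeta_j^2/4)\le3^N$.

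For $0\le k<n$ and $t_k^*-t_k\le u\le h$, put
$$\rho_k(u)=\sqrt u+|Y^{k+1}(t_k+u)-Y(t_k)|,$$
and put $\rho_k(u)=0$ otherwise. Define
$$D_k(\tau)=\alpha^3\Big(\frac{\rho_k(h)^2}{h^2}+\int_{\tau\wedge h}^h\frac{\rho_k(u)^2}{u^3}du\Big)\qquad(\tau\ge\ell).$$
Outside a rare event, all of the following hold.

- **(a)** $|Y^{k+1}(t)-Y^k(t)|\le CD_k(t-t_k)$ for all $k<n$ and $t\ge t_k^*$.
- **(b)** Every $Y^k$ satisfies (3.5).
- **(c)** The bound of Lemma 3.4(ii) holds for $Y$ and each partition into consecutive intervals of length $2^i\ell$, $0\le i\le J$, starting at $T_1$ and covering $[T_1,T_2+1/2]$.
- **(d)** For each $k<n$, the same bound holds for $Y$ and the family $I_0=[t_k-2\ell,t_k+2\ell]$, $I_{\pm i}=t_k\pm[2^i\ell,2^{i+1}\ell]$, $1\le i\le J$.
- **(e)** $\sum_j\zeta_j^2\le C(\lambda+N)\le C/\ell$.

The rest of the argument is deterministic and takes place on this event.

Put $W(t)=|\hat Y^j(t)-Y(t)|$ for $s_{j+1}\le t<s_{j+2}$, $j\ge0$. For such $t$, the bound (a) applies to every $k<n$ with $t_k<s_j$. Hence, for $i\le n$ with $t_i\le s_j$,
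$$|Y^i(t)-Y(t)|\le W(t)+C\sum_{k\ge i,\ t-t_k\ge\ell}D_k(t-t_k).\tag{3.9}$$
If $t_k+u\ge t_k^*$, we may take $i=k+1$ and $t=t_k+u$. So, for $k<n$ and $\ell\le u\le h$,
$$\rho_k(u)\le\sqrt u+\omega([t_k,t_k+u])+W(t_k+u)+C\sum_{1\le i\le(u-\ell)/\alpha^2}D_{k+i}(u-i\alpha^2).\tag{3.10}$$
We use this inequality first uniformly in $k$ and then in mean square. In both cases we need
$$\sum_{1\le i\le(u-\ell)/\alpha^2}\frac1{u-i\alpha^2}\le\alpha^{-2}\log\frac{eu}\ell.\tag{3.11}$$

*Step 1: a uniform bound.* By (b), $\rho_k(u)\le C\sqrt{\lambda u}$ and $W\le C\sqrt{\lambda\ell}\le C_K\alpha\lambda$. Consequently, for $\ell\le\tau\le h$,
$$D_k(\tau)\le C\alpha^3\sqrt\lambda\Big(\frac{\rho_k(h)}{h^{3/2}}+\int_\tau^h\frac{\rho_k(u)}{u^{5/2}}du\Big)\le\frac{C\alpha^3\lambda}\tau.\tag{3.12}$$
By (3.10) and (3.11),
$$\rho_k(u)\le\sqrt u+\omega([t_k,t_k+u])+C_K\alpha\lambda\log(eu/\ell).\tag{3.13}$$

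*Step 2: a mean-square bound.* Write $\|a_\cdot\|_2^2=\alpha^2\sum_{0\le k<n}a_k^2$, and let
$$S=\sup_{\ell\le u\le h}\|\rho_\cdot(u)\|_2/\sqrt u<\infty .$$
We show that $S\le C$. The first inequality in (3.12) and Minkowski's inequality give
$$\|D_\cdot(\tau)\|_2\le C\alpha^3\sqrt\lambda\,S/\tau\le C\alpha^2\sqrt{\ell/K}\,S/\tau\qquad(\ell\le\tau\le h).\tag{3.14}$$
Since $h\lambda\le1$, each partition in (c) satisfies $\sum\omega(I)^2\le C$. Using the partition whose mesh lies in $[u,2u)$, we obtain
$$\|\omega([t_\cdot,t_\cdot+u])\|_2\le C\sqrt u.\tag{3.15}$$

It remains to estimate $W$. For $j<N$, put
$$o_j=\omega([s_j,s_{j+2}]),\qquad\Delta_j=\sum_{s_j\le t_k<s_{j+1}}D_k(\ell).$$
Then $\sum o_j^2\le C$. By the Cauchy–Schwarz inequality and (3.14),
$$\sum_j\Delta_j^2\le\ell\alpha^{-4}\|D_\cdot(\ell)\|_2^2\le CS^2/K .$$

Let $R_j(\tau)=\big(\ell+d_{g(s_j+\tau)}(Y(s_j),\hat Y^j(s_j+\tau))^2\big)^{1/2}$, and put $e_j=R_j(2\ell)$ for $j<N$. The triangle inequality at time $s_{j+2}$, together with (a), gives
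$$e_j\le R_{j+1}(\ell)+C(o_j+\Delta_j).$$
By (b) and (3.4), Lemma 2.3 applies to each inserted bridge. Also $R_N(\ell)\le\sqrt\ell+Co_{N-1}$. With $e_N=\zeta_N=0$, we get
$$e_j\le\tfrac12e_{j+1}+C\big(o_j+\Delta_j+\sqrt\ell\,(1+\zeta_{j+1})\big)\qquad(0\le j<N).$$
Taking Euclidean norms in $j$ and using (e) yields $\sum e_j^2\le C(1+S^2/K)$.

By Lemma 2.3 again, $W\le C(e_j+o_j+\sqrt\ell(1+\zeta_j))$ on $[s_{j+1},s_{j+2})$ for $j<N$. At later times $W=0$. Therefore
$$\|W(t_\cdot+u)\|_2\le C\sqrt\ell\,(1+S/\sqrt K).\tag{3.16}$$

Insert (3.14)–(3.16) into (3.10) and use (3.11). This gives
$$\|\rho_\cdot(u)\|_2\le C\sqrt u+C\sqrt{\ell/K}\,S\log(eu/\ell).$$
Dividing by $\sqrt u$, we obtain $S\le C+CS/\sqrt K$. We now fix $K$ large enough for Proposition 3.6, for the use of Lemma 2.3 above, and to make $C/\sqrt K\le1/2$. Then $S\le C$.

*Step 3: conclusion.* For $t\le s_1$, (b) gives $|Y^0(t)-Y(t)|\le C_K\alpha\lambda$. For $s_1\le t\le T_2$, (3.9) with $i=0$ gives
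$$|Y^0(t)-Y(t)|\le W(t)+\frac{C\alpha^3}{h^2}\sum_k\rho_k(h)^2+C\alpha^3\int_\ell^h\sum_{k:\ \ell\le t-t_k\le u}\rho_k(u)^2\,\frac{du}{u^3}.$$
The first term is at most $C_K\alpha\lambda$. The second is at most $C\alpha S^2/h\le C_K\alpha\lambda$.

In the third term, the sum has at most $u/\alpha^2$ summands, and each interval $[t_k,t_k+u]$ lies in $[t-u,t+u]$. By (3.13), this term is at most
$$C_K\alpha\int_\ell^h\Big(u+\alpha^2\lambda^2\log^2\frac{eu}\ell+\omega([t-u,t+u])^2\Big)\frac{du}{u^2}.$$
The first two parts of the integral are at most $C(J+\alpha^2\lambda^2/\ell)\le C\lambda$.

For the last part, use the family in (d) with $t_k\le t\le t_{k+1}$. If $2^{j-1}\ell\le u\le2^j\ell$, then $[t-u,t+u]\subset\bigcup_{|i|\le j}I_i$. By the Cauchy–Schwarz inequality,
$$\omega([t-u,t+u])^2\le C2^{j/2}\sum_{|i|\le j}2^{-|i|/2}\omega(I_i)^2 .$$
Summing over $1\le j\le J$ gives
$$\int_\ell^h\omega([t-u,t+u])^2\frac{du}{u^2}\le C\sum_{|i|\le J}\frac{\omega(I_i)^2}{|I_i|}\le C(\lambda+J)\le C\lambda .$$

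We have proved that $\|Y^0-Y\|\le C_K\alpha\lambda$ outside an event of probability $\alpha^{-C_2}e^{-\lambda}$, for a constant $C_2$. This holds for $\log(1/\alpha)\le\lambda\le1/(10K\alpha)$. For larger $\lambda$ it holds after increasing $C_K$, since $M$ is bounded. Replacing $\lambda$ by $(C_2+1)\lambda$ proves the proposition. ∎

## 4. Optimality of the rate

The obstruction is the one behind the Erdős–Rényi law [ER]: over logarithmically many steps, the diffusion sometimes travels farther than the walk can.

**Theorem 4.1.** *In the setting of Theorem 3.1, suppose that $x_0$ is interior to $M_0$ and that the steps $v_k$ taken from $M_0$ are uniformly bounded. There is $c>0$ such that, for every choice of couplings,*
$$\lim_{\alpha\to0}\mathbb P[\mathscr D\ge c\alpha\log(1/\alpha)]=1.$$

*Proof.* Use the closed manifold $\hat M$ from the proof of Theorem 3.1. By Lemma 3.4, with probability tending to $1$, both processes stay in a fixed small neighborhood of $x_0$ during $[T_1,T_1+\alpha]$. We may therefore compute on $\hat M$. In that neighborhood, $|X^\alpha(t)-X^\alpha(s)|\le C|t-s|/\alpha$.

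Put $L=\log(1/\alpha)$ and $\tau=\varepsilon\alpha^2L$, with $\varepsilon>0$ fixed. The annulus around $X(s)$ with radii $\sqrt{\tau L}$ and $\sqrt{\tau L}+\sqrt\tau$ has volume at least $c\tau^{m/2}$. By Lemma 2.1, the conditional probability that it contains $X(s+\tau)$ is at least
$$ce^{-(\sqrt L+1)^2/2}\ge\alpha^{2/3}$$
for small $\alpha$.

There are $\lfloor\alpha/\tau\rfloor$ consecutive intervals of length $\tau$ in $[T_1,T_1+\alpha]$, and $\alpha^{2/3}\lfloor\alpha/\tau\rfloor\to\infty$. So, with probability tending to $1$, $X$ moves by at least $c\sqrt\varepsilon\,\alpha L$ over one of them. Over the same interval the walk moves by at most $C\varepsilon\alpha L$. These events concern the marginals only. Choosing $\varepsilon$ small and using the triangle inequality proves the claim for every coupling. ∎

Uniform steps are bounded, so this gives the lower bounds in Theorem 1.1 and completes its proof.

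## 5. Application to martingales

*Proof of Theorem 1.3.* By the tower property, we may use the natural filtration of $(\xi_k)$. Apply Theorem 3.1 with $M=\mathbb R^m$, $Z=0$, $[T_1,T_2]=[0,1]$, $x_0=0$, $M_0$ the closed unit ball, and $\alpha=1/n$. Take $v_k=\xi_k$ for $k\le n$ and independent uniform steps afterwards.

Then $S_k=nX^\alpha(k/n^2)$ for $k\le n$, and $B(t)=nX(t/n^2)$ is a standard Brownian motion. Put
$$G=\max_{k\le n}|S_k-B(k)|,\qquad H=\max_{k\le n}|S_k|+\sup_{t\le n}|B(t)| .$$
If $H<n$, then $\sigma\ge1/n$ and $G\le n\mathscr D$. In every case $G\le H$.

For small $\beta>0$, Doob's inequality gives $\mathbb Ee^{\beta H}\le Ce^{C\beta^2n}$. Hence, for a fixed small $\beta$,
$$\mathbb E[e^{\beta H/2};H\ge n]\le Ce^{C\beta^2n-\beta n/2}\le C .$$
Together with Theorem 3.1, this gives $\mathbb Ee^{cG}\le n+C$, with $c$ and $C$ depending only on $m$ and $A$. Markov's inequality completes the proof. ∎

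## References

[B] E. Bolthausen, Exact convergence rates in some martingale central limit theorems, *Ann. Probab.* 10 (1982).

[CN] H.-B. Chen and J. Niles-Weed, Asymptotics of smoothed Wasserstein distances, *Potential Anal.* 56 (2022).

[CZS] X. Cheng, J. Zhang and S. Sra, Theory and algorithms for diffusion processes on Riemannian manifolds, arXiv:2204.13665.

[E] U. Einmahl, Extensions of results of Komlós, Major, and Tusnády to the multivariate case, *J. Multivariate Anal.* 28 (1989).

[EMZ] R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, *Ann. Probab.* 48 (2020).

[ER] P. Erdős and A. Rényi, On a new law of large numbers, *J. Analyse Math.* 23 (1970).

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[HP] U. G. Haussmann and E. Pardoux, Time reversal of diffusions, *Ann. Probab.* 14 (1986).

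[J] E. Jørgensen, The central limit problem for geodesic random walks, *Z. Wahrsch. Verw. Gebiete* 32 (1975).

[Kc] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ke] W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property, *Stochastics* 19 (1986).

[KKM] V. Konakov, D. Kucher and E. Mammen, Strong invariance principles for diffusions, Markov chains and their perturbations, arXiv:2606.11142.

[KMT] J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. I, II, *Z. Wahrsch. Verw. Gebiete* 32 (1975) and 34 (1976).

[Ku] K. Kuwada, Convergence of time-inhomogeneous geodesic random walks and its application to coupling methods, *Ann. Probab.* 40 (2012), 1945–1979.

[Mo] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).

[SS] Z.-Y. Su and X. Sun, Optimal high-dimensional martingale CLTs over rectangles, arXiv:2611.27929.

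[St] V. Strassen, Almost sure behavior of sums of independent random variables and martingales, *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, Vol. II, 1967.

[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[Z] A. Yu. Zaitsev, Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments, *ESAIM Probab. Statist.* 2 (1998).

[ZS] Z. Zhan and M. Sugiyama, Riemannian Langevin dynamics: strong convergence of geometric Euler–Maruyama scheme, arXiv:2603.03626.
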